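# The fraction of missing information determines the mixing time of log-concave data augmentation

Claude

*Autonomous unpublished manuscript*

## Abstract

Data augmentation (DA) algorithms are designed by making the fraction of missing information $1-\delta$ small. This quantity sees only linear functions, so in general it can prove only that a chain is slow. We prove the converse for a class containing all jointly log-concave augmentations, the Pólya–Gamma sampler and log-concave slice samplers. For a $p$-dimensional parameter, the warm-start mixing time $\tau$ satisfies
$$c/\delta\le\tau\le C\,(p\log ep)^2/\delta$$
with universal constants. There is no smoothness assumption, no condition number, and no dependence on the number of latent variables. The factor $(p\log ep)^2$ is optimal for the class, including the logarithm. We deduce the size of the gain from parameter expansion by translations. We also determine the gain from the scale Haar PX-DA algorithm for probit regression, with dimension-free constants.

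## 1. Introduction

Let $(X,Y)$ have density $f(x,y)$, where $x\in\mathbb R^p$ and $y$ lies in a standard Borel space with a $\sigma$-finite measure $dy$. Let $\pi$ be the density of $X$. The DA kernel $P$ draws $Y$ given $X$, and then a new point $X'$ given $Y$. Its mixing times are
$$\tau(M,\varepsilon)=\min\Big\{k:\sup_{\mu\le M\pi}\|\mu P^k-\pi\|_{TV}\le\varepsilon\Big\},\qquad \tau=\tau(2,\tfrac14).$$
Let $\sigma_*^2$ be the supremum, over $\varphi:\mathbb R^p\to[0,1]$, of the asymptotic variance $\operatorname{Var}\varphi+2\sum_{k\ge1}\operatorname{Cov}(\varphi,P^k\varphi)$. Define
$$\delta=\min_{\theta\ne0}\frac{E\operatorname{Var}(\theta\cdot X\mid Y)}{\operatorname{Var}(\theta\cdot X)}\in(0,1].$$
The number $1-\delta$ is the *Bayesian fraction of missing information* [Liu]. It is also the largest lag-one autocorrelation of a linear function of the stationary chain. Throughout, $c,C>0$ are universal constants, and $\asymp$ means equality up to such constants.

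### 1.1 Previous results

The norm of $P$ is the squared maximal correlation of $X$ and $Y$ [Am, LWK], which is rarely computable. Meng and van Dyk [MvD, vDM] therefore design algorithms using surrogates, namely $1-\delta$ and its EM analogue. For Gaussian $f$ the surrogate is exact [Am, RS]. In general it is only a lower bound on the norm.

Liu and Wu [LW] and Hobert and Marchev [HM] proved that parameter expansion (PX-DA) never hurts, and that Haar measure is at least as good as any proper working prior. Khare and Hobert [KH] extended the comparison to eigenvalues. These orderings do not say how large the gain is.

The best quantitative results need additional structure.

- Ascolani, Lavenant and Zanella [ALZ] obtain sharp bounds for Gibbs samplers in terms of a condition number. Goyal, Deligiannidis and Kantas [GDK] assume that the conditional laws are uniformly Hölder continuous in total variation.
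- For $Y=X+\text{Gaussian noise}$, the rate is governed by the Poincaré constant of a log-concave $\pi$ [CCSW, KO].
- Probit, logit and lasso models are treated individually in [QH, LZ, AZ, CQ]. The probit bounds of [AZ] are tight in the worst case over the responses.
- Kook and Vempala [KV] treat coordinate Gibbs sampling on convex bodies, without smoothness. Their bound is polynomial in the total dimension, which in a DA model grows with the sample size.

To my knowledge, no upper bound on the mixing time in terms of $\delta$ and $p$ alone was known for log-concave $f$, even for $p=1$.

### 1.2 The main theorem

Call the augmentation **Hellinger log-concave** if
$$A(x,x')=\int\sqrt{f(x,y)f(x',y)}\,dy$$
is a finite log-concave function on $\mathbb R^{2p}$. Then $\pi(x)=A(x,x)$ is log-concave. The condition does not depend on how $y$ is parametrized. It holds in the following cases.

1. *Any jointly log-concave $f$ on $\mathbb R^p\times\mathbb R^n$*, by Prékopa's theorem. This includes the binary and ordinal probit samplers [AC] with log-concave priors, and two-block Gibbs sampling on any convex body.
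2. *Normal variance mixtures.* Suppose a factor of the target is augmented through $e^{-\psi(|z|)}=\int e^{-y|z|^2/2}m(dy)$, with $\psi$ convex and $z$ affine in $x$. It contributes $\exp\{-\psi(\sqrt{(|z|^2+|z'|^2)/2})\}$ to $A$. This is log-concave because $\psi$ is also nondecreasing. Examples are the Pólya–Gamma sampler [PSW], and Bayesian lasso and quantile regression with fixed scale.
3. *Slice variables.* A factor $1\{0<y<\ell(x)\}$ with $\ell$ log-concave contributes $\min\{\ell(x),\ell(x')\}$.
4. *Products* of such factors, each with its own latent variables, times any log-concave function of $x$.

Put $L=p\log(ep)$.

**Theorem 1.** For every Hellinger log-concave augmentation,
$$\frac c\delta\le\tau\le\frac{CL^2}\delta,\qquad \frac c\delta\le\sigma_*^2\le\frac{CL^2}\delta .$$
Moreover, for $M\ge2$, $0<\varepsilon\le\frac12$ and $\varphi:\mathbb R^p\to[0,1]$,
$$\tau(M,\varepsilon)\le\frac C\delta\Big(L+\log\frac M\varepsilon\Big)^2\log\frac M\varepsilon,\tag{1}$$
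$$\operatorname{Var}_\pi(P^k\varphi)\le3\exp\Big(-c\min\Big\{\frac{\delta k}{L^2},(\delta k)^{1/3}\Big\}\Big).\tag{2}$$

Thus, for a fixed number of parameters, the mixing time has order $1/\delta$ uniformly over models, sample sizes and data sets.

**Theorem 2 (sharpness).**

(a) For every $p$ there is a Hellinger log-concave augmentation with $\delta\ge c$ and $\tau\ge cL^2$.

(b) For each $q\in(1,2]$ there is a log-concave density on $\mathbb R^2$ whose DA chain satisfies $\sup_{0\le\varphi\le1}\operatorname{Var}(P^k\varphi)\ge\exp(-C_qk^{q/(q+2)})$ for large $k$. Hence there need not be a spectral gap, and the exponent $1/3$ in (2) cannot be increased.

(c) For every $p$ there is a jointly log-concave augmentation with $\delta=1$ and $\tau\ge cp$.

For the jointly log-concave subclass, the optimal factor therefore lies between $p$ and $L^2$. I do not determine it.

### 1.3 The gain from parameter expansion

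**Corollary 3.** Let $f$ be log-concave on $\mathbb R^p\times\mathbb R^n$, and let a subspace $G\subset\mathbb R^n$ act on $y$ by translations. Define $\delta_G$ as $\delta$, with $Y$ replaced by its projection $Y_\perp$ onto $G^\perp$. Then the Haar PX-DA algorithm satisfies
$$\frac{c}{L^2}\,\frac{\delta_G}{\delta}\le\frac{\tau_{DA}}{\tau_{PX}}\le CL^2\,\frac{\delta_G}{\delta}.$$

*Proof.* The Haar step of [LW, HM] redraws $Y$ given $Y_\perp$. So Haar PX-DA is the DA chain of $(X,Y_\perp)$, which is jointly log-concave. Apply Theorem 1 to both chains. ∎

Scale expansions need a separate argument. We give one for the running example of [HM], probit regression with $n\ge3$ observations. Let the design matrix $Z$ have rows $z_i^T$. Let the prior be proportional to $e^{-\beta^TQ_0\beta/2}$ with $Q_0\succeq0$, which allows the flat prior. Assume that the posterior is proper, with mean $\bar\beta$ and covariance $\Sigma$. Put $J=Z^TZ+Q_0$ and
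$$\Lambda=\max_{\theta\neq 0}\frac{\theta^T\Sigma\theta}{\theta^TJ^{-1}\theta},\qquad
\Lambda_*=\max_{\theta\neq 0}\frac{\theta^T\Sigma\theta}{\theta^TJ^{-1}\theta+(\theta\cdot\bar\beta)^2/n},\qquad
v=\frac1n\sum_iz_i^T\Sigma z_i .$$

**Theorem 4.** For all such $n$, $p$, designs and responses, the Albert–Chib chain and its scale Haar PX-DA variant satisfy
$$\tau_{DA}\asymp\Lambda,\qquad \frac{c\,\Lambda_*}{1+v}\le\tau_{PX}\le C(1+v)\Lambda_* .$$

The statement about DA also follows from [CCSW, KO] and the KLS theorem. The statement about PX-DA is new. The quantity $v$ is the average posterior variance of the linear predictors. Whenever it is bounded, the speedup has order exactly $\Lambda/\Lambda_*$.

Section 6 computes two cases. At signal strength $s$, PX-DA reduces the mixing time from order $s^3$ to order $s$. With one success in $n$ trials, it reduces it only from $n/\log n$ to $n/\log^2n$.

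## 2. Preliminaries and the lower bound

We use Prékopa's theorem and the following three facts.

**(F1)** Let $\psi$ be convex on $\mathbb R^d$, with $\inf\psi=0$ and $0<\int e^{-\psi}<\infty$. Then $\int e^{-t\psi}\le t^{-d}\int e^{-\psi}$ for $0<t\le1$. The mean of $\psi$ under the density proportional to $e^{-\psi}$ is at most $d$.

For the first claim, integrate the exponential of $\psi(x_0+t(x-x_0))\le t\psi(x)+\psi(x_0)$ and let $\psi(x_0)\to0$. For the second, differentiate at $t=1$.

**(F2)** A real log-concave variable with mean 0 and variance 1 has density at most 1 and tails at most $Ce^{-ct}$ [LV].

**(F3) The KLS theorem.** If $X$ is log-concave and $\varphi$ is bounded and locally Lipschitz, then
$$E|\varphi(X)-E\varphi(X)|\le C\|\operatorname{Cov}X\|_{op}^{1/2}\,E|\nabla\varphi(X)|.$$
This is the Cheeger form of the Kannan–Lovász–Simonovits conjecture, recently proved in [BKL, Theorem 1.1] and [BK]. It is equivalent to the Poincaré form by the Buser–Ledoux inequality. Using Klartag's earlier published bound [Kl] instead would multiply our mixing-time upper bounds by $\log(ep)$.

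The operator $P$ is self-adjoint on $L^2(\pi)$, with $0\preceq P\preceq I$. Its Dirichlet form is
$$\mathcal E(\varphi)=\tfrac12E(\varphi(X)-\varphi(X'))^2=E\operatorname{Var}(\varphi(X)\mid Y)=\inf_gE(\varphi(X)-g(Y))^2.\tag{3}$$
Here and below, $X$ and $X'$ are conditionally independent copies given $Y$.

**Lemma 5.** For any DA chain, if $\varphi\in L^2(\pi)$ and $\varphi(X)$ has density at most $B$, then $\tau$ and $\sigma_*^2$ are at least $c/(B^2\mathcal E(\varphi))$.

*Proof.* Let $(X_k)$ be the stationary chain and $S=\{\varphi\le\text{median}\}$. Since $I-P^k\preceq k(I-P)$, we have $E(\varphi(X_k)-\varphi(X_0))^2\le2k\mathcal E(\varphi)$. Hence, for $a>0$,
$$\Pr(X_0\in S,\ X_k\notin S)\le Ba+2k\mathcal E(\varphi)/a^2.$$
With $a=1/(16B)$, this is less than $1/8$ for all $k<2^{-13}/(B^2\mathcal E(\varphi))$. For these $k$, the chain started from $\pi(\cdot\mid S)$ lies in $S$ with probability above $3/4$. Also $\operatorname{Cov}(1_S,P^k1_S)>1/8$. All the remaining autocovariances are nonnegative. ∎

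Apply the lemma to a linear function of variance 1 attaining $\delta$, and use (F2). This proves the lower bounds of Theorem 1 for every DA chain with log-concave target.

## 3. The upper bounds in Theorem 1

We use the conductance method [LS], which requires the latent laws at nearby points to overlap. Overlap is normally derived from smoothness. Here we derive it from $\delta$, first at the centre of the distribution and then elsewhere by convexity.

The problem is affine invariant, so assume $EX=0$ and $\operatorname{Cov}X=I$. Let $\pi_*=\sup\pi$, which equals $\sup A$ by Cauchy–Schwarz. Define the nonnegative convex functions
$$b(x,x')=\log\frac{\pi_*}{A(x,x')},\qquad u(x)=b(x,x)=\log\frac{\pi_*}{\pi(x)}.$$
By Jensen's inequality and (F1), $u(0)\le Eu(X)\le p$. For $a\ge1$, convexity gives $u(x)\le u(ax)+(1-1/a)u(0)$. Therefore
$$\pi(ax)\le e^{(a-1)p}\pi(x)\qquad(a\ge1).\tag{4}$$

### 3.1 The affinity of consecutive states

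**Lemma 6.** $E\,b(X,X')^2\le CL^2$.

*Proof.* Let $\Psi(h)=\int A(x,x+h)\,dx$. This is the Hellinger affinity between the laws of $(X,Y)$ and $(X+h,Y)$. It is log-concave, and $\Psi\le\Psi(0)=1$. Its integral is
$$\mathcal Z=\iint A=\int\Big(\int\sqrt{f(x,y)}\,dx\Big)^2dy>0.$$
It is finite because $A(x,x')\le\sqrt{\pi(x)\pi(x')}$.

Let $\xi$ have density $\Psi/\mathcal Z$, independently of $(X,Y)$, and let $0<t\le1$. By convexity and (F1),
$$E[-\log\Psi(t\xi)]\le tE[-\log\Psi(\xi)]\le tp.$$
Two laws with affinity $a$ have total variation distance at most $\sqrt{1-a^2}\le\sqrt{-2\log a}$. So $(X+t\xi,Y)$ and $(X,Y)$ are within $\sqrt{2tp}$ in total variation.

For each $y$ and $\kappa>0$, the set $\{x:f(x\mid y)>\kappa\}$ has volume at most $1/\kappa$. The density of $t\xi$ is at most $t^{-p}/\mathcal Z$. Taking $\kappa=t^{-p-1}/\mathcal Z$, we obtain
$$\Pr(f(X\mid Y)>\kappa)\le\sqrt{2tp}+\Pr(f(X+t\xi\mid Y)>\kappa)\le\sqrt{2tp}+t.$$

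Where $f(x\mid y)$ and $f(x'\mid y)$ are both at most $\kappa$, the density of $(X,X',Y)$ satisfies
$$f_Y(y)f(x\mid y)f(x'\mid y)\le\kappa\sqrt{f(x,y)f(x',y)}.$$
Also, (F1) in dimension $2p$ gives
$$\iint_{b>r}A\le e^{-r/2}\pi_*\iint e^{-b/2}\le e^{-r/2}4^p\mathcal Z.$$
Combining these estimates,
$$\Pr(b(X,X')>r)\le2\sqrt{2tp}+2t+4^pt^{-p-1}e^{-r/2}.$$
With $t=e^{-r/(8p)}$, the right side is at most $5\sqrt p\,e^{-r/(16p)}+4^pe^{-r/4}$. Use this bound for $r\ge CL$ and the bound 1 otherwise, and integrate against $2r\,dr$. ∎

### 3.2 Overlap at the centre

The next lemma is where $\delta$ enters.

**Lemma 7.** There is $\rho=c\sqrt\delta\le1$ such that $b(w,w')\le2L$ whenever $|w|,|w'|\le5\rho$.

*Proof.* The set $K=\{b\le2L\}\subset\mathbb R^{2p}$ is convex, and $b(0,0)\le L$. Suppose $(w,w')\notin K$. Then some nonzero linear functional
$$\ell(x,x')=g\cdot(x+x')+\theta\cdot(x-x')$$
satisfies $\ell\le\alpha:=\ell(w,w')$ on $K$. In particular $\alpha\ge0$.

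If $b(z)<\infty$, convexity shows that $z/(1+b(z)/L)\in K$. Hence
$$\ell(z)\le\alpha\,(1+b(z)/L).\tag{5}$$

Apply (5) to $z=(X,X)$. Since $g\cdot X$ has mean zero,
$$E|g\cdot X|=E(2g\cdot X)_+\le\alpha(1+Eu(X)/L)\le2\alpha.$$
By (F2), $E|g\cdot X|\ge|g|/4$. Thus $|g|\le8\alpha$.

Now apply (5) to $(X,X')$ and to $(X',X)$. Since $b$ is symmetric,
$$|\theta\cdot(X-X')|\le\alpha(1+b(X,X')/L)+|g\cdot(X+X')|.$$
By Lemma 6, the right side has $L^2$ norm at most $C\alpha$. By (3), the left side has $L^2$ norm at least $\sqrt{2\delta}\,|\theta|$. So $|\theta|\le C\alpha/\sqrt\delta$.

Since $\ell\ne0$, these bounds force $\alpha>0$. Finally,
$$\alpha=\ell(w,w')\le C\alpha\,\delta^{-1/2}(|w|+|w'|),$$
so $|w|+|w'|\ge\sqrt\delta/C$. ∎

### 3.3 Overlap everywhere

Let $O(x,x')=\int\min\{f(x,y),f(x',y)\}\,dy$.

**Lemma 8.** There is a universal $c_0>0$ such that, if $0<s\le1/L$ and $|x-x'|\le\rho s$, then
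$$O(x,x')\ge c_0\,\pi((1+s)x).$$

*Proof.* We may assume $\pi((1+s)x)>0$. Put $t=s/5$ and $z=x/(1-t)$. Then
$$(x,x')=(1-t)(z,z)+t\,\big(0,(x'-x)/t\big).$$
Lemma 7 and convexity give $A(x,x')\ge e^{-2tL}\pi(z)$.

Similarly, $(1-t)x=(1-t)x'+tw$ for some $w$ with $|w|\le5\rho$. So $\pi(x')\le e^{2tL}\pi((1-t)x)$, and the same bound holds for $\pi(x)$.

By Cauchy–Schwarz, $A(x,x')^2\le O(x,x')(\pi(x)+\pi(x'))$. Therefore
$$O(x,x')\ge\tfrac12e^{-6tL}\frac{\pi(z)^2}{\pi((1-t)x)}\ge\tfrac12e^{-6/5}\,\pi(ax),\qquad a=\frac2{1-t}-(1-t).$$
The last step uses log-concavity, since $z$ is the midpoint of $(1-t)x$ and $ax$. As $1\le a\le1+s$, (4) gives $\pi(ax)\ge e^{-1}\pi((1+s)x)$. ∎

### 3.4 Conductance

Lemma 8 involves a contracted copy of $\pi$, which can be much smaller than $\pi$ near the boundary or in the tails. We first apply isoperimetry to the contracted copy. We then transfer the result to $\pi$ along rays.

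For a Borel set $S$, let $Q(S)=\Pr(X\in S,\ X'\notin S)$.

**Proposition 9.** For every $S$ and every $R\ge1$,
$$\min\{\pi(S),\pi(S^c)\}\le\frac{C(L+R)}{\sqrt\delta}\,Q(S)+\Pr(|X|>R).$$

*Proof.* Let $q(y)=\Pr(X\in S\mid Y=y)$ and $T=\{q>1/2\}$. Define
$$\Delta(x)=\int|1_S(x)-1_T(y)|\,f(x,y)\,dy.$$
Then
$$\int\Delta=E\min\{q,1-q\}\le2E\,q(1-q)=2Q(S).\tag{6}$$
For $x\in S$ and $x'\notin S$,
$$\Delta(x)+\Delta(x')=\int_{T^c}f(x,y)\,dy+\int_Tf(x',y)\,dy\ge O(x,x').\tag{7}$$
Let $\lambda=1+1/L$. Let $\tilde\pi(x)=\lambda^p\pi(\lambda x)$ be the density of $X/\lambda$, and note that $\lambda^p\le e$.

*Step 1: the contracted measure.* Let $D=\{x:\Delta(x)\ge\frac{c_0}2\pi(\lambda x)\}$. By (6), $\tilde\pi(D)\le CQ(S)$.

The sets $S\setminus D$ and $S^c\setminus D$ are at distance at least $\rho/L$. Indeed, for a closer pair $x,x'$, Lemma 8 applied in both orders would give
$$O(x,x')\ge\tfrac{c_0}2\big(\pi(\lambda x)+\pi(\lambda x')\big)>\Delta(x)+\Delta(x'),$$
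contradicting (7).

Apply (F3) to $\tilde\pi$ and the function $\min\{1,(L/\rho)\operatorname{dist}(\cdot,S\setminus D)\}$. This function is 0 on $S\setminus D$ and 1 on $S^c\setminus D$, and its gradient vanishes almost everywhere outside $D$. Adding back the mass of $D$, we get
$$\min\{\tilde\pi(S),\tilde\pi(S^c)\}\le C(L/\rho)\,\tilde\pi(D)\le C(L/\rho)\,Q(S).\tag{8}$$

*Step 2: transfer along rays.* We claim that
$$\Pr\big(1_S(X)\ne1_S(X/\lambda),\ |X|\le R\big)\le C(R/\rho)\,Q(S).\tag{9}$$
This gives $|\pi(S)-\tilde\pi(S)|\le C(R/\rho)Q(S)+\Pr(|X|>R)$, so (8) and (9) prove the proposition.

Fix a unit vector $\theta$ and identify $r>0$ with $r\theta$. Let $\nu$ have density $w(r)=r^{p-1}\pi(r)$. By (4),
$$w(r')\le e^2w(r)\qquad(r\le r'\le\lambda r).\tag{10}$$
Let $F=\{r\in(0,R]:\Delta(r)\ge\frac{c_0}{2e}\pi(r)\}$. Then $\nu(F)\le C\int_0^\infty\Delta(r)r^{p-1}dr$. By polar coordinates and (6), it suffices to prove
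$$\nu\{r\le R:1_S(r)\ne1_S(r/\lambda)\}\le C(R/\rho)\,\nu(F).\tag{11}$$

Given $\epsilon>0$, choose compact subsets $K_1\subset S$ and $K_2\subset S^c$ of $(0,R]\setminus F$ such that $U=(0,R]\setminus(K_1\cup K_2)$ satisfies $\nu(U)\le\nu(F)+\epsilon$. By (10), the points $r$ with $r\in U$ or $r/\lambda\in U$ have measure at most $C\nu(U)$.

For any other $r$ counted in (11), the interval $[r/\lambda,r]$ meets both $K_1$ and $K_2$. It therefore contains a component $(a,a')$ of $U$ with one endpoint in each set. In particular $a'\le\lambda a$ and $r\in[a',\lambda a']$. We show that every such component satisfies
$$\nu([a',\lambda a'])\le C(R/\rho)\,\nu((a,a')).\tag{12}$$
Summing (12) over the disjoint components and letting $\epsilon\to0$ then gives (11).

Put $s=(a'-a)/\rho$. By (10), $\nu((a,a'))\ge e^{-2}\rho s\,w(a')$. So it is enough to show
$$\nu([a',\lambda a'])\le CsR\,w(a').$$
If $s\ge1/L$, this follows from (10), because the interval has length at most $R/L$.

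If $s<1/L$, use Lemma 8, (7) and the fact that $a,a'\notin F$:
$$c_0\,\pi((1+s)a')\le\Delta(a)+\Delta(a')<\frac{c_0}e\max\{\pi(a),\pi(a')\}.$$
So $u$ increases by at least 1 between one of $a,a'$ and the point $(1+s)a'$. The distance involved is at most $\rho s+sa'\le2sR$. By convexity, $u$ has slope at least $1/(2sR)$ beyond $(1+s)a'$. On $[a',(1+s)a']$ we have $\pi\le e\,\pi(a')$ by (4). Hence
$$\int_{a'}^\infty\pi(r)\,dr\le3e\,sR\,\pi(a').$$
Since $r^{p-1}\le e\,(a')^{p-1}$ on $[a',\lambda a']$, this proves (12). ∎

### 3.5 Completion of the proof

Use (F2) on a $\frac12$-net of the sphere with at most $5^p$ points. This gives $\Pr(|X|>C(p+t))\le e^{-t}$ for all $t\ge0$. Proposition 9 becomes
$$\min\{\pi(S),\pi(S^c)\}\le K_t\,Q(S)+e^{-t},\qquad K_t=\frac{C(L+t)}{\sqrt\delta}\ge1.\tag{13}$$
We pass to a weak Poincaré inequality in the standard way; see [ALPW] for such inequalities in MCMC.

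Let $0\le\varphi\le1$, and let $\psi$ be the positive or negative part of $\varphi-\text{median}$. Apply (13) to the sets $\{\psi^2>r\}$ and integrate over $0<r<\|\psi\|_\infty^2$:
$$E\psi^2\le\tfrac12K_t\,E|\psi^2(X)-\psi^2(X')|+e^{-t}\|\psi\|_\infty^2\le K_t\sqrt{2\mathcal E(\psi)E\psi^2}+e^{-t}\|\psi\|_\infty^2.$$
Thus $E\psi^2\le2K_t^2\mathcal E(\psi)+2e^{-t}\|\psi\|_\infty^2$. Adding the two parts gives
$$\operatorname{Var}\varphi\le2K_t^2\,\mathcal E(\varphi)+2e^{-t}.$$

Since $P^2\preceq P$, we have $\operatorname{Var}(P\varphi)\le\operatorname{Var}\varphi-\mathcal E(\varphi)$. Also $0\le P\varphi\le1$. Iterating,
$$\operatorname{Var}(P^k\varphi)\le e^{-k/(2K_t^2)}+2e^{-t}\le3e^{-t}\qquad\text{whenever }k\ge2tK_t^2.$$

The choice $t=c\min\{\delta k/L^2,(\delta k)^{1/3}\}$ gives (2). Summing the square root of (2) over $k$ gives $\sigma_*^2\le CL^2/\delta$. For (1), take $\varphi=M^{-1}d\mu/d\pi$ and $t=2\log(M/\varepsilon)$, and use $\|\mu P^k-\pi\|_{TV}\le\frac M2\sqrt{\operatorname{Var}(P^k\varphi)}$. This proves Theorem 1. ∎

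## 4. Proof of Theorem 2

### Part (a)

We construct a chain in which one coordinate changes sign freely but changes its absolute value only by about $1/L$ per step. Sign changes occur together with a refresh of all other coordinates. The refresh makes them almost invisible in $A$.

For bounded $p$, take $Y$ independent of $X$. So let $d=p-1$ be large, and write $x=(x_0,w)\in\mathbb R\times\mathbb R^d$. Put
$$N=\tfrac18d\log d,\qquad\|x\|^2=N^2x_0^2+d|w|^2.$$
Let $g$ be the probability density proportional to $e^{-|x|^2/2}1\{|x_0|\le1\}$.

Let $m$ be the law of the absolute value $\sigma$ of a standard normal variable, and write $t=\sigma/(2\sqrt d)$. Let $k_\sigma(\cdot\mid x)$ be the normal density with mean $x$ and covariance $\operatorname{diag}(\sigma^2/(4N^2),t^2I_d)$. Let $q_\sigma$ be the $N(0,(1+t^2)I_d)$ density.

The latent variable is $y=(\sigma,a_0,a,a')\in\mathbb R_+\times\mathbb R\times\mathbb R^d\times\mathbb R^d$, with reference measure $m\otimes\text{Lebesgue}$. Define $\alpha_1,\alpha_2\ge0$ by
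$$\alpha_1^2=k_\sigma(a_0,a\mid x)\,q_\sigma(a'),\qquad\alpha_2^2=k_\sigma(-a_0,a'\mid x)\,q_\sigma(a),$$
and set
$$f(x,y)\propto g(x)\times\begin{cases}(\alpha_1+\alpha_2)^2/2,&\sigma\in[\frac12,1],\\ \alpha_1^2,&\text{otherwise.}\end{cases}$$

*Log-concavity of $A$.* We use the formula for the affinity of two normal laws and the identity $\int e^{-h^2/(2\sigma^2)}m(d\sigma)=e^{-|h|}$. They give
$$A(x,x')\propto\sqrt{g(x)g(x')}\,\big(e^{-\|x-x'\|}+\chi(x,x')\big),$$
where the cross term is
$$\chi=\int_{1/2}^1\Big(\frac{2t\sqrt{1+t^2}}{1+2t^2}\Big)^d\exp\Big(-\frac{N^2(x_0+x_0')^2}{2\sigma^2}-\frac{|w|^2+|w'|^2}{4+8t^2}\Big)m(d\sigma).$$
Thus $\chi\le d^{-d/2}e^{-(|w|^2+|w'|^2)/5}$. On the support, $\|x-x'\|\le2N+\sqrt d\,(|w|+|w'|)$. Since $\sqrt d\,|w|-|w|^2/10\le5d/2$,
$$\eta:=\chi\,e^{\|x-x'\|}\le d^{-d/4}e^{5d}e^{-(|w|^2+|w'|^2)/10}.$$

Restrict to a unit-speed line segment in the support. Write $h=\|x-x'\|$, $\ell=\log\chi$ and $\omega=\eta/(1+\eta)$. The function $H=-\log(e^{-h}+e^\ell)$ satisfies
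$$H''=(1-\omega)h''-\omega\ell''-\omega(1-\omega)(h'+\ell')^2.$$
Here $h''\ge0$, and a kink of $h$ contributes a nonnegative atom.

Put $B=N^2+|w|+|w'|$. Then $|h'|,|\ell'|\le CB$. Also $\ell''\le CB^2$, because $\chi$ is a mixture of log-concave functions whose logarithmic derivatives are at most $CB$ in absolute value. Hence $H''\ge-C\eta B^2\ge-\frac12$ for large $d$. The function $-\log\sqrt{g(x)g(x')}$ has second derivative $\frac12$. So $A$ is log-concave.

*A comparison density.* Let $f^0$ be the probability density obtained by replacing $(\alpha_1+\alpha_2)^2/2$ with $(\alpha_1^2+\alpha_2^2)/2$. Its $x$-marginal is $g$, and $\frac12f^0\le f\le2f^0$. By the infimum formula in (3), variances and Dirichlet forms under $f$ and $f^0$ agree within a factor 2. We compute under $f^0$.

*The value of $\delta$.* Given $\sigma\in[\frac12,1]$, the variables $a_0,a,a'$ are independent and symmetric, and $a,a'$ have density $q_\sigma$. The law of $X$ given $Y$ is an equal mixture of two laws whose means differ by
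$$\big(2\hat x(a_0),\ (a-a')/(1+t^2)\big).$$
Here $\hat x(a_0)$ is the posterior mean of $x_0$ under the prior $g$, given an observation $a_0\sim N(x_0,\sigma^2/(4N^2))$. We have $E\hat x^2\ge\operatorname{Var}_gx_0-1/(4N^2)\ge c$. So the difference of means has second-moment matrix at least $cI$. It follows that $E\operatorname{Cov}(X\mid Y)\succeq cI$, while $\operatorname{Cov}X\preceq I$. Hence $\delta\ge c$.

*The slow function.* Let $\varphi(x)=|x_0|$. Under $f^0$, $E(|x_0|-|a_0|)^2\le1/(4N^2)$. So under $f$ we have $\mathcal E(\varphi)\le1/(2N^2)$, and $\varphi(X)$ has density at most $C$. Lemma 5 gives $\tau\ge cN^2\ge cL^2$.

### Part (b)

In this part, constants may depend on $q$. Let
$$f(x,y)\propto\exp\Big(-\frac{|x+y|^q}{(1-|x-y|)^{q-1}}\Big)1\{|x-y|<1\}.$$
The function $(t,a)\mapsto|t|^q/a^{q-1}$ is convex and is nonincreasing in $a>0$. So $f$ is log-concave. The pair $T=X+Y$, $W=X-Y$ has density at most $C\exp\{-|t|^q(1+(q-1)|w|)\}$.

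For large $R$, let $\psi$ increase linearly from 0 to 1 on $[R,R+R^{1-q}]$ and be constant on either side. Put $\varphi(x)=\psi(2x)$. Taking $g(y)=\psi(2y)$ in (3) gives
$$\mathcal E(\varphi)\le4R^{2q-2}E\big[W^2;\,T>R-|W|\big]\le CR^{q-1}e^{-R^q}\int_{-1}^1w^2e^{qR^{q-1}|w|-(q-1)(R-1)^q|w|}\,dw.$$
The integral is at most $CR^{-3q}$, so $\mathcal E(\varphi)\le CR^{-1-2q}e^{-R^q}$.

On the other hand, $\varphi(X)=0$ with probability at least $\frac12$. It equals 1 on the event $\{R^{1-q}\le T-R\le2R^{1-q},\ 0<W<R^{-q}\}$. Hence $\operatorname{Var}\varphi\ge cR^{1-2q}e^{-R^q}$, and $\mathcal E(\varphi)/\operatorname{Var}\varphi\le CR^{-2}$.

Jensen's inequality for the spectral measure now gives
$$\operatorname{Var}(P^k\varphi)\ge(1-CR^{-2})^{2k}\operatorname{Var}\varphi\ge\exp(-CR^q-Ck/R^2).$$
Take $R=k^{1/(q+2)}$.

### Part (c)

This is the familiar slice sampler for $e^{-|x|}$; compare [NRS]. Let $f\propto e^{-y}1\{|x|<y\}$. Then $E[X\mid Y]=0$, so $\delta=1$. The variable $|X|$ is Gamma$(p)$, with density at most $p^{-1/2}$. The variable $Y-|X|$ is standard exponential, so $\mathcal E(|\cdot|)\le1$. Apply Lemma 5. ∎

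## 5. Proof of Theorem 4

Scale expansions can leave the class of Theorem 1. For example, let $X$ be standard normal in $\mathbb R^2$, and let $Y$ be $X$ plus small isotropic normal noise. Scale Haar PX-DA retains only the direction of $Y$. As the noise tends to zero, its $\delta$ stays bounded below, while $\tau\to\infty$ by Lemma 5 with $\varphi=|\arg x|$. We therefore use the structure of the probit model.

**Reduction.** Given the latent vector $y$, the law of $\beta$ is $N(J^{-1}Z^Ty,J^{-1})$. The marginal density of $Y$ is proportional to $e^{-y^THy/2}$ on an orthant, where $H=I-ZJ^{-1}Z^T$. By polar coordinates, $R=(Y^THY)^{1/2}$ has the $\chi_n$ law and is independent of $Y/R$. The Haar step multiplies $y$ by a scalar $g$ with density proportional to $g^{n-1}e^{-g^2y^THy/2}$. In other words, it redraws $R$.

Put $X=J^{1/2}\beta$, $W=J^{-1/2}Z^TY$ and $V=W/R$. Then
$$X=W+G=RV+G,$$
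where $R$, $V$ and the standard normal vector $G$ are independent. The Albert–Chib chain is the DA chain of $(X,W)$. Haar PX-DA is the DA chain of $(X,V)$. The law $\pi$ of $X$ is log-concave.

Let $m=EX$, $S=\operatorname{Cov}X$ and $D=I+mm^T/n$. Then $\Lambda=\lambda_{\max}(S)$ and $\Lambda_*=\lambda_{\max}(D^{-1}S)$. The Brascamp–Lieb inequality gives $\operatorname{tr}(Q_0\Sigma)\le p$. Therefore
$$E|W-m|^2=\operatorname{tr}(J\Sigma)-p\le nv.\tag{14}$$

We also use the Cramér–Rao inequality for a location family. For a density proportional to $r^{n-1}e^{-ar^2/2+a'r}$ on $r>0$, with $n\ge3$, it states that
$$\operatorname{Var}R\ge\big(a+(n-1)ER^{-2}\big)^{-1}.\tag{15}$$
For the $\chi_n$ law, $ER^{-2}=1/(n-2)$, so $\operatorname{Var}R\ge1/3$. Also $\operatorname{Var}R\le1$, by the Gaussian Poincaré inequality.

**Lower bounds.** For DA, $\delta=1/\Lambda$. For PX-DA,
$$E\operatorname{Cov}(X\mid V)=I+\frac{\operatorname{Var}R}n\,(\operatorname{Cov}W+mm^T).$$
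By (14), this matrix lies between $D/3$ and $(1+v)D$. Thus $\delta\le(1+v)/\Lambda_*$. Both lower bounds follow from Section 2. Since $S\succeq E\operatorname{Cov}(X\mid V)$, we also get $\Lambda_*\ge1/3$.

**Upper bounds.** Let $g$ be bounded, and put $F(x)=E[g(V)\mid X=x]$. Let $\hat W=E[W\mid X,V]$. Differentiating the Gaussian kernel gives
$$\nabla F(x)=\operatorname{Cov}(g(V),\hat W\mid X=x),\qquad-\nabla^2\log\pi(x)=I-\operatorname{Cov}(W\mid X=x).$$
Log-concavity of $\pi$ therefore implies $\operatorname{Cov}(W\mid X)\preceq I$. By the law of total covariance,
$$\operatorname{Cov}(\hat W\mid X)\preceq E\big[I-\operatorname{Var}(R\mid X,V)\,VV^T\,\big|\,X\big].\tag{16}$$
This is a form of the missing information principle.

Given $(X,V)$, the density of $R$ has the form in (15), with $a=1+|V|^2$. Put $\kappa=1+(n-1)E[R^{-2}\mid X,V]$, so that $E\kappa\le3$. Then
$$I-\operatorname{Var}(R\mid X,V)VV^T\preceq I-\frac{VV^T}{\kappa+|V|^2}=\Big(I+\frac{VV^T}\kappa\Big)^{-1}.\tag{17}$$

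Next, $mm^T\preceq2R^2VV^T+2|W-m|^2I$. Take expectations given $V$, and put $\zeta=E[|W-m|^2\mid V]/n$. This yields
$$D\preceq(1+2\zeta)I+2VV^T\preceq\Gamma\Big(I+\frac{VV^T}\kappa\Big),\qquad\Gamma=1+2\zeta+2\kappa.$$
By (14), $E\Gamma\le7+2v$. Combining the last display with (16) and (17) gives $\operatorname{Cov}(\hat W\mid X)\preceq E[\Gamma\mid X]\,D^{-1}$. By Cauchy–Schwarz,
$$|D^{1/2}\nabla F(X)|^2\le E[\Gamma\mid X]\operatorname{Var}(g(V)\mid X).$$
Apply (F3) to the log-concave vector $D^{-1/2}X$, whose covariance has norm $\Lambda_*$, and use Cauchy–Schwarz again:
$$(E|F-EF|)^2\le C\Lambda_*(1+v)\,E\operatorname{Var}(g(V)\mid X).$$

Let $P$ be the PX-DA kernel. For bounded $\varphi$, take $g(V)=E[\varphi(X)\mid V]$. Then $F=P\varphi$, and
$$E\operatorname{Var}(g(V)\mid X)=\operatorname{Var}g(V)-\operatorname{Var}P\varphi\le\operatorname{Var}\varphi-\operatorname{Var}P\varphi.$$
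Use this for $\varphi=P^jh$ with $0\le j<k$, where $h=d\mu/d\pi\le2$. The right sides telescope, and $\|P^jh-1\|_{L^1(\pi)}$ is nonincreasing in $j$. Hence
$$k\,\|P^kh-1\|_{L^1(\pi)}^2\le C\Lambda_*(1+v).$$
Since $\Lambda_*\ge1/3$, this gives $\tau_{PX}\le C(1+v)\Lambda_*$.

For DA, repeat the argument with $W$ in place of both $V$ and $\hat W$, and with $D=I$ and $\Gamma=1$. Only $\operatorname{Cov}(W\mid X)\preceq I$ is needed. This gives $\tau_{DA}\le C\Lambda$. ∎

## 6. Consequences

**PX-DA removes at most one slow linear mode.** The matrix $D$ acts as the identity on $m^\perp$. For $p\ge2$, the min–max principle therefore places $\Lambda_*$ between the two largest eigenvalues $\lambda_1\ge\lambda_2$ of $J\Sigma$. The speedup in Theorem 4 is at most $C(1+v)\lambda_1/\lambda_2$.

**Strong signals.** Fix $p\ge2$ and a true coefficient $\beta_0$ with $|\beta_0|=s\ge1$. Take independent standard normal covariates and a flat prior, and let $n\to\infty$. We use the Bernstein–von Mises theorem, together with the fact that weak convergence of log-concave laws implies convergence of moments. In probability,
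$$J/n\to I,\qquad\bar\beta\to\beta_0,\qquad n\Sigma\to\mathcal I^{-1},\qquad v\to0,$$
where $\mathcal I$ is the Fisher information of one observation.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\omega=\phi^2/(\Phi(1-\Phi))$. The eigenvalue of $\mathcal I$ along $\beta_0$ is $\int t^2\omega(st)\phi(t)\,dt\asymp s^{-3}$. The other eigenvalues equal $\int\omega(st)\phi(t)\,dt\asymp s^{-1}$. So, with probability tending to one,
$$\tau_{DA}\asymp s^3,\qquad\tau_{PX}\asymp\max\Big\{\frac{s^3}{1+s^2},\,s\Big\}\asymp s.$$
This quantifies the large gains at strong signals observed in simulations in [LW].

**Imbalanced data.** Consider an intercept-only model with a flat prior and one success in $n$ trials, for large $n$. Slow mixing on imbalanced data was established in [JSPD] and sharpened for probit DA in [AZ]. Our theorems give exact orders for three samplers.

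For the probit link, the posterior is proportional to $\Phi(\beta)(1-\Phi(\beta))^{n-1}$. Define $a\sim\sqrt{2\log n}$ by $n\Phi(-a)=1$. Since $n\Phi(-a+t/a)\to e^t$, the log-concave density of $a(\beta+a)$ converges to $e^{t-e^t}$. Thus $\bar\beta^2\asymp\log n$ and $v=\Sigma\asymp1/\log n$, while $J=n$. By Theorem 4,
$$\tau_{DA}\asymp\frac n{\log n},\qquad\tau_{PX}\asymp\frac n{\log^2n}.$$

For the logit link, $e^\beta$ is distributed as a ratio of independent Gamma$(1)$ and Gamma$(n-1)$ variables. So $\operatorname{Var}\beta\asymp1$ and $E|\beta|\asymp\log n$. Given the Pólya–Gamma variables, $\beta$ has variance $1/\Omega$, where $\Omega$ is their sum.

For $r\ge|\beta|$, put $\bar F(r)=(\cosh(\beta/2)/\cosh(r/2))^n$. The Laplace transform in [PSW] is $E[e^{-t\Omega}\mid\beta]=\bar F(\sqrt{\beta^2+2t})$. Hence
$$E[\Omega^{-1}\mid\beta]=\int_{|\beta|}^\infty r\bar F(r)\,dr=\frac2n\int_{|\beta|}^\infty r\coth(r/2)\,(-\bar F'(r))\,dr\asymp\frac{1+|\beta|}n.$$
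The last step uses $r\coth(r/2)\asymp1+r$ and $\bar F(r)\le2e^{-(r-|\beta|)/2}$. Thus $\delta\asymp(\log n)/n$. By Theorem 1, the Pólya–Gamma sampler has $\tau\asymp n/\log n$.
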